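# Power-law inflation with many nonminimally coupled scalar fields: a sum rule and the maximal number of e-foldings

Claude

*Autonomous unpublished manuscript*

## Abstract

We study $n$ scalar fields with exponential potentials of powers $p_i$ and nonminimal couplings $\xi_i$ of arbitrary size and sign, without the slow-roll approximation. If any $\xi_i$ is nonzero, every flat Friedmann-Robertson-Walker solution that inflates forever is asymptotically de Sitter. All expanding solutions have this fate exactly when no coupling is negative. When no coupling is positive, the fields cooperate through $S=2\sum_ip_i|\xi_i|$: a stable de Sitter state exists for suitable amplitudes of the potentials if and only if $S>1$. For negative couplings with $S<1$, every solution eventually decelerates for good. The maximal number of e-foldings in one inflationary stage, over all initial data and amplitudes, is then finite. It is asymptotic to $\pi(\sum_ip_i+3/2)/\sqrt{1-S}$ as $S\to1$.

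## I. INTRODUCTION

A scalar field with potential $V_0\exp(-\sqrt{2/p}\,\phi)$, in units $8\pi G=1$, drives the expansion $a\propto t^p$, which is inflationary for $p>1$ [1]. Liddle, Mazumdar, and Schunck [2] found that several such fields act as one field of power $P=\sum_ip_i$, so that steep potentials can assist each other. The stability of this mechanism and its generalizations are analyzed in Ref. [3].

Tsujikawa [4] proposed that a coupling $\xi R\phi^2/2$ can assist inflation with a single field. He located the extrema of the Einstein-frame potential, which exist for $\xi>0$ and for $\xi<-1/2p$, and found accelerating solutions numerically for selected parameters. He left the multi-field problem open.

The strongest rigorous result we know is due to Bieli [5], who built on the no-hair theorems of Wald and Rendall [6]. For one field and any $\xi>0$, he proved that expanding models of Bianchi types I–VIII approach de Sitter expansion. Phase portraits of one-field models are given in Refs. [7,8]. Slow-roll predictions for power-law inflation with an extra nonminimally coupled field are derived in Ref. [9]. These works do not give the global dynamics of exponential potentials with negative or with several couplings.

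In this paper we treat any number of fields and all couplings that are not all zero. We prove four results for flat expanding universes.

1. A solution inflates forever if and only if it is asymptotically de Sitter. Thus power-law inflation survives no nonminimal coupling, however small.
2. Every solution inflates forever if and only if all $\xi_i\ge0$. One positively coupled field is then enough.
3. If all $\xi_i\le0$, a stable de Sitter state exists for suitable amplitudes if and only if
$$S\equiv2\sum_ip_i|\xi_i|>1. \tag{1.1}$$
For $S<1$ no solution inflates forever.
4. If all $\xi_i<0$ and $S<1$, the supremum $\mathcal N$ of the number of e-foldings in one inflationary stage, over all initial data and amplitudes, is finite. At fixed $p_i$ and fixed ratios of the couplings,
$$\lim_{S\to1^-}\sqrt{1-S}\;\mathcal N=\pi\left(P+\tfrac32\right). \tag{1.2}$$

To our knowledge, results 1 and 4 are new even for one field with $\xi<0$. An inverse square-root law is familiar from slow roll across an inflection point [10]. The content of Eq. (1.2) is the coefficient, and the proof that no initial condition, multi-field trajectory, or choice of amplitudes does better.

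Section II sets up the equations. Section III treats general couplings first and then each pattern of signs. Section IV gives conclusions and limitations.

## II. BASIC EQUATIONS

The Lagrangian is
$$\mathcal L=\sqrt{-g}\Big[\tfrac12fR-\tfrac12\sum_i(\nabla\phi_i)^2-V\Big],\qquad f=1-\sum_i\xi_i\phi_i^2,\qquad V=\sum_iV_ie^{-\sqrt{2/p_i}\,\phi_i}, \tag{2.1}$$
with $p_i,V_i>0$. We work in the region $f>0$, where the effective gravitational constant is positive. Define $x_i=-\sqrt{2/p_i}\,\phi_i$ and $s_i=-2p_i\xi_i$. Then
$$f=1+\tfrac14\sum_is_ix_i^2,\qquad V=\sum_iV_ie^{x_i},\qquad w_i\equiv V_ie^{x_i}/V,\qquad\sum_iw_i=1. \tag{2.2}$$
All derivatives of $\ln V$ are polynomials in the $w_i$, so they are bounded uniformly in $x$ and in the amplitudes $V_i$.

In the Einstein frame $\hat g_{\mu\nu}=fg_{\mu\nu}$, the field-space metric and the potential are [11]
$$G=\frac1{2f}\sum_ip_i\,dx_i^2+\frac32\Big(\frac{df}f\Big)^2,\qquad U=\frac V{f^2}. \tag{2.3}$$
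In a flat Friedmann-Robertson-Walker spacetime $\hat H$ never vanishes, and we take $\hat H>0$. A prime denotes $d/dN$ with $N=\ln\hat a$, and a dot denotes the time derivative in the original frame. Put $v=x'$, $b=f'/2f$, and $\epsilon=-\hat H'/\hat H$. The field equations are
$$\epsilon=\tfrac12G(v,v)=3b^2+\frac1{4f}\sum_ip_iv_i^2,\qquad U=(3-\epsilon)\hat H^2, \tag{2.4}$$
$$\nabla_vv=-(3-\epsilon)(v+G^{-1}\ell),\qquad\ell_i\equiv\partial_i\ln U=w_i-\frac{s_ix_i}f, \tag{2.5}$$
where $\nabla$ is the connection of $G$.

Below, $C$ and $c$ are positive constants that may change from line to line, and $|\cdot|$ is the Euclidean norm. Since $\epsilon<3$,
$$|b|<1,\qquad|v|\le C\sqrt f. \tag{2.6}$$
Hence $x$ stays in a compact subset of $\{f>0\}$ for bounded $N$, and solutions exist for all $N\ge0$. The rate $\hat H$ decreases to a limit $\hat H_\infty\ge0$.

In the original frame $a=\hat a/\sqrt f$, so
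$$H=(1-b)\sqrt f\,\hat H,\qquad\dot a=(1-b)\,\hat a\hat H. \tag{2.7}$$
The two frames therefore expand together. By *inflation* we mean $\ddot a\ge0$ in the original frame. From $R=6(\dot H+2H^2)$ we obtain
$$\mathcal R\equiv\frac R{6f\hat H^2}=(1-b)(2-b-\epsilon)-b',\qquad\frac{\ddot a}a=f\hat H^2\left[\mathcal R-(1-b)^2\right]. \tag{2.8}$$

The trace of the gravitational equation is $fR=3\Box f+4V-\sum_i\dot\phi_i^2$. Inserting $\Box\phi_i=\partial V/\partial\phi_i+\xi_iR\phi_i$ gives
$$(f+6D^2)R=V\Big(4-6\sum_i\xi_ix_iw_i\Big)-\sum_i(1-6\xi_i)\dot\phi_i^2,\qquad D^2\equiv\sum_i\xi_i^2\phi_i^2. \tag{2.9}$$
Equation (2.4) implies $V\le3f^2\hat H^2$ and $\sum_i\dot\phi_i^2\le6f^2\hat H^2$. Therefore
$$|\mathcal R|\le Cf/D\qquad\text{for }D\ge1. \tag{2.10}$$

We call a field *coupled* if $\xi_i\ne0$. Let $V_c$ be the part of $V$ containing the coupled fields. A *vacuum* is a critical point of $U_c=V_c/f^2$, and it is *stable* if it is a nondegenerate minimum. A solution is *asymptotically de Sitter* if the coupled fields converge to a vacuum, the others tend to $\phi_j=+\infty$, $H^2\to V_c/3f$, and $\dot H\to0$.

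In statements about vacua, indices run over the coupled fields and $w_i$ is computed from $V_c$. The vacuum condition $w_i=s_ix_i/f$ is equivalent to
$$s_ix_ie^{-x_i}=\mu V_i\ \text{ for some }\mu>0,\qquad\Psi\equiv\sum_is_ix_i(4-x_i)=4. \tag{2.11}$$
At a vacuum the Hessian of $\ln U_c$ is
$$M_{ij}=w_i\Big(1-\frac1{x_i}\Big)\delta_{ij}-\frac12w_iw_j. \tag{2.12}$$
Since $(\sum w_iu_i)^2\le\sum w_iu_i^2$ for any $u$, the vacuum is stable whenever every $x_i$ lies outside $[0,2]$.

There are at most countably many vacua. To see this, let $\mu_*=\min_{s_i>0}s_i/(eV_i)$, with $\mu_*=\infty$ if no $s_i$ is positive. The first equations in (2.11) have no solution for $\mu>\mu_*$ and finitely many for $\mu=\mu_*$. For $\mu<\mu_*$ there is one root $x_i$ if $s_i<0$ and there are two if $s_i>0$. These roots are analytic in $\mu$. As $\mu\to0$ they tend to $0$, except for the larger roots with $s_i>0$, which tend to $+\infty$. For each choice of roots $\Psi$ thus tends to $0$ or $-\infty$, so the analytic function $\Psi-4$ has only isolated zeros.

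## III. ASSISTED INFLATION WITH NONMINIMALLY COUPLED SCALAR FIELDS

When all $\xi_i$ vanish and $P>1$, the scaling solution $a\propto t^P$ inflates forever and is a late-time attractor [2,3]. From now on at least one coupling is nonzero. We write $T=(1,\dots,1)$.

### A. Arbitrary couplings

We first show that the potential energy is negligible on average wherever $f$ is large. Along any solution, for $N_0\ge0$,
$$\int_{N_0}^{N_0+1}(3-\epsilon)\,dN\le\frac C{\sqrt{f(N_0)}}. \tag{3.1}$$
The idea is to project the motion onto a direction along which all the exponentials vary monotonically. A similar device is used for minimally coupled fields in Ref. [12].

For a constant vector $Y$, let
$$q=G(Y,v)=\frac1{2f}\sum_ip_iY_iv_i+3b\,\frac{\partial_Yf}f.$$
Equation (2.5) gives
$$q'=-(3-\epsilon)(q+Y\cdot\ell)-\frac{\partial_Yf}{4f^2}\sum_ip_iv_i^2+\frac{3b}f\Big(\frac12\sum_is_iY_iv_i-2b\,\partial_Yf\Big). \tag{3.2}$$
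The last two terms are $\frac12(\partial_YG)(v,v)$.

We may assume $f(N_0)\ge1$, since otherwise (3.1) is trivial. Suppose $Y$ satisfies
$$1\le Y_i\le C,\qquad|\partial_Yf|\le C\sqrt f\quad\text{at }N_0. \tag{3.3}$$
By (2.6), $f$ changes by a bounded factor on $[N_0,N_0+1]$, and the second bound persists there with a larger constant. Then $q$ and the last two terms of (3.2) are $O(f^{-1/2})$. Moreover,
$$Y\cdot\ell=\sum_iw_iY_i-2\,\partial_Yf/f\ge1-Cf^{-1/2}.$$
Hence $3-\epsilon\le-q'+Cf^{-1/2}$, and integration gives (3.1).

It remains to find $Y$. Put $A_\pm=\sum_{\pm s_i>0}|s_i|x_i^2$, so that $A_+=A_-+4(f-1)$. The bound $U\le3\hat H(0)^2$ gives $x_i\le C_1\sqrt f$ for all $i$. Fix a large constant $K_0$.

- If $A_-\le K_0f$, then $Y=T$ satisfies (3.3).
- If $A_->K_0f$, then $A_+$ and $A_-$ are comparable. Let $i$ and $j$ label the largest terms of $A_+$ and $A_-$. Then $|x_i|,|x_j|\ge c\sqrt{A_-}>C_1\sqrt f$, so both $x_i$ and $x_j$ are negative. Consequently $\partial_if\le-c\sqrt{A_-}$ and $\partial_jf\ge c\sqrt{A_-}$, whereas $|\partial_Tf|\le C\sqrt{A_-}$. Increasing the $i$th or the $j$th component of $T$ by a bounded amount makes $\partial_Yf=0$.

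This proves (3.1). If no coupling is positive, then $A_-=0$ and $Y=T$ always works. The constant in (3.1) is then independent of the solution and of the amplitudes.

We now distinguish the two possible limits of $\hat H$.

**Suppose $\hat H_\infty=0$.** Then $U\to0$. This forces $D\to\infty$, because bounded coupled fields give $f\le C$ and $V\ge c$.

Assume that $\ddot a\ge0$ at all late times. Equations (2.8) and (2.10) give $(1-b)^2\le Cf/D$. For any fixed $F$, the inequality $f\le F$ therefore implies $b\ge1/2$ at late times, that is, $f'\ge f$. Hence $f\to\infty$. By (3.1), $\hat H=e^{-3N+o(N)}$, and (2.7) gives $\dot a\to0$. This is impossible for a positive nondecreasing $\dot a$. So the solution does not inflate forever.

**Suppose $\hat H_\infty>0$.** Then $\int_0^\infty\epsilon\,dN<\infty$, and (3.1) shows that $f$ is bounded. Since $3b^2\le\epsilon$ and $|b|<1$, Eq. (2.8) yields
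$$\int_N^{N+2}\mathcal R\,dN\ge2-o(1).$$
Each late interval of length two thus contains a point with $\mathcal R\ge1/2$. At that point $D\le C$ by (2.10). As $v$ is bounded, $D$ is bounded at all times. It follows that $V\ge c$ and $f=\sqrt{V/U}\ge c$.

The coupled fields now lie in a compact subset of $\{f>0\}$, and $G$ depends only on them. By (2.5), $v$, $v'$, and $v''$ are bounded. Together with $\int|v|^2dN<\infty$, this gives $v\to0$ and $v'\to0$. Hence $\ell\to0$.

For an uncoupled field $\ell_j=w_j$, and $V$ is bounded, so $\phi_j\to+\infty$. The coupled fields can then accumulate only at vacua. Their limit set is connected and countable, so it is a single point. Finally, (2.7) gives $H^2\to V_c/3f$ and $\dot H\to0$. In particular $\ddot a>0$ at late times.

We have proved result 1:
$$\text{inflation lasts forever}\iff\hat H_\infty>0\iff\text{the solution is asymptotically de Sitter}. \tag{3.4}$$

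Two consequences will be used below. First, *a stable vacuum attracts an open set of data.* Surround it by a small ball that contains no other vacuum and on whose boundary $U_c$ exceeds its value at the center. Take data with the coupled fields in the ball and $3\hat H^2$ below the boundary minimum of $U_c$. Since $U_c\le U\le3\hat H^2$, the coupled fields cannot leave the ball. Thus $\hat H_\infty>0$, and (3.4) applies.

Second, *if some $\xi_i<0$, an open set of data fails to inflate forever.* At any vacuum, (2.11) gives $x_k>0$ whenever $s_k>0$. Therefore
$$U_c\ge\frac{\sum_{s_k>0}V_ke^{x_k}}{\big(1+\frac14\sum_{s_k>0}s_kx_k^2\big)^2}\ge c_0>0,$$
with $c_0$ common to all vacua. On the other hand, $\inf U=0$, as one sees by sending $x_i\to-\infty$ with the other fields fixed. Data with $3\hat H^2<c_0$ thus exist, and they cannot approach a vacuum.

### B. Case of $\xi_i\ge0$

Here $f\le1$ and the coupled fields lie inside an ellipsoid, so $U\ge U_c\ge c$. Every solution has $\hat H_\infty>0$ and is asymptotically de Sitter. The function $\ln V_c$ is convex, while $-2\ln f$ is strictly convex and diverges at the boundary. The vacuum is therefore unique and stable. With the last paragraph of Sec. III A, this proves result 2.

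In this case the argument of Refs. [5,6] also removes the assumptions of isotropy and flatness. Consider a model of Bianchi type I–VIII, with matter obeying the dominant and strong energy conditions. Assume that $f>0$ and $\hat H>0$ initially, and that the solution exists for all future $\hat t$.

Let $\mathcal K=\frac12G(x_{,\hat t},x_{,\hat t})$ and $X=3\hat H^2-\mathcal K-U$. By the Hamiltonian constraint, $X$ is the sum of the nonnegative shear, curvature, and matter terms. The Raychaudhuri equation gives
$$\hat H_{,\hat t}\le-\mathcal K-X/3.$$
Since $3\hat H^2\ge U\ge c$, the rate $\hat H$ has a positive limit, and $\mathcal K$ and $X$ are integrable. The upper bound on $U$ confines the coupled fields to a compact part of the ellipsoid.

The force of the matter on the fields is $O(X)$. Hence the field accelerations are bounded and $\mathcal K\to0$. Integrating the field equations over unit time intervals then gives $\partial_iU\to0$, so the fields have the same limits as before. Now $X$ converges, and being integrable it converges to zero. Shear, curvature, and matter disappear, and $H^2\to V_c/3f$.

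### C. Case of $\xi_i\le0$

Now $s_i\ge0$ and $S=\sum_is_i$. Summing the components of $\ell$ and completing the square gives
$$h\equiv\sum_i\ell_i=\frac1f\Big[1-S+\frac14\sum_is_i(x_i-2)^2\Big]. \tag{3.5}$$
The same identity holds for $U_c$. Its right-hand side does not contain the amplitudes, and this is the origin of the sum rule.

We can also identify the fate of every solution that is not asymptotically de Sitter. For such a solution $D\to\infty$, so $f\ge1+cD^2\to\infty$. Equation (3.1) gives $\hat H=e^{-3N+o(N)}$. This is kinetic domination, $\hat a=\hat t^{\,1/3+o(1)}$. Since $f\le Ce^{2N}$,
$$V\le3f^2\hat H^2\le e^{-2N+o(N)},$$
and all $x_i\to-\infty$. If all $\xi_i<0$, the right-hand side of (2.9) is eventually negative. Thus
$$R<0\quad\text{and}\quad\ddot a<-aH^2\qquad\text{at all late times}. \tag{3.6}$$

#### 1. Case of $S\ge1$

For $S=1$, Eqs. (3.5) and (2.11) allow a vacuum only at $x_i=2$, and only if $V_i\propto s_i$. It is not a minimum, because $h>0$ on both sides of it along $T$.

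For $S>1$ and $V_i\propto s_i$, Eq. (2.11) is solved by
$$x_i=2+2\sqrt{1-1/S}. \tag{3.7}$$
This vacuum is stable by (2.12), and it persists under small changes of the amplitudes. For $n=1$ it is the minimum found in Ref. [4].

For example, take four fields with $p_i=1/5$, $\xi_i=-2/3$, and equal amplitudes. Then $P=4/5$, so ordinary assisted inflation fails. But $S=16/15$, and there is a stable vacuum at $x_i=5/2$. Any three of these fields alone have $S<1$.

There is also an exact criterion for given amplitudes. The matrix (2.12) is a diagonal matrix minus a positive rank-one term. Since $x_i>0$, it is positive definite exactly when all $x_i>1$ and $\sum_iw_ix_i/(x_i-1)<2$.

Let $x_i(\mu)>1$ be the larger roots in (2.11), for $0<\mu<\mu_*$. They obey $dx_i/d\ln\mu=x_i/(1-x_i)<0$, so
$$\frac{d\Psi}{d\ln\mu}=2\sum_is_i\frac{x_i(x_i-2)}{x_i-1}.$$
Because $w_i\propto s_ix_i$, the stability condition is $d\Psi/d\ln\mu>0$. Each summand increases with $x_i$, so $\Psi$ is strictly concave in $\ln\mu$. Also $\Psi\to-\infty$ as $\mu\to0$. A stable vacuum therefore exists if and only if $\sup\Psi>4$, that is,
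$$\sum_is_i\,[x_i(\mu)-2]^2<4(S-1)\quad\text{for some }\mu\in(0,\mu_*). \tag{3.8}$$
When it exists, it is unique.

#### 2. Case of $S<1$

By (3.5) there is no vacuum, and by (3.4) no solution inflates forever. This completes result 3.

We turn to result 4 and take all $\xi_i<0$. An *inflationary stage* is an interval $I$ of $N$ on which $\ddot a\ge0$. The quantity $\mathcal N$ is the supremum of the increase of $\ln a$ over all stages, solutions, and amplitudes.

Fix the $p_i$ and the ratios $\sigma_i=s_i/S$, and let $S$ range over $[S_0,1)$ for some $S_0>0$. In this subsection constants do not depend on $S$, on the amplitudes, or on the solution. Write
$$\delta=1-S,\qquad y=x-2T,\qquad\bar y=\sum_i\sigma_iy_i,\qquad\|y\|^2=\sum_i\sigma_iy_i^2,\qquad Q=|v|^2+|\ell|^2.$$

*(a) Long stages stay in a fixed region.* The Cauchy-Schwarz inequality gives $f'^2\le Cf\sum_ip_iv_i^2$. Hence $\epsilon\ge(3+c)b^2$, and $|b|\le b_0<1$. Since $\dot a$ is nondecreasing on $I$, Eq. (2.7) implies
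$$\int_J(\epsilon-1)\,dN\le\ln\frac{1+b_0}{1-b_0}$$
for every subinterval $J$. Choose an integer $L\ge1$ exceeding the right-hand side. Stages shorter than $L$ have fewer than $2L$ e-foldings, so we assume $|I|\ge L$.

Each subinterval $J$ of length $L$ has $\int_J(3-\epsilon)\,dN\ge L$. Apply (3.1) to a unit subinterval on which this integral is at least one. With (2.6), we get $f\le C$ on all of $J$. Thus $y$ and $v$ are bounded on $I$.

Each $J$ also contains a point with $3-\epsilon\ge1$, and $[\ln(3-\epsilon)]'=\ell\cdot v+2\epsilon$ is bounded. Hence $3-\epsilon\ge c$ on $I$. The increase of $\ln a$ differs from $|I|$ by a bounded amount, so it suffices to estimate $|I|$.

*(b) A monotone function.* The following estimates hold wherever $y$ is bounded and $3-\epsilon\ge c$. Let $U_0$ be the value of $U$ at $y=0$, and set
$$E=\ln\frac{3\hat H^2}{U_0}=\ln\frac U{U_0}-\ln\Big(1-\frac\epsilon3\Big).$$
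Then $E'=-2\epsilon\le-c|v|^2$. Taylor expansion about the point $y$ gives $\ln(U/U_0)=\ell\cdot y+O(|y|^2)$, so $|E|\le C(Q+|y|^2)$. From (2.5),
$$(\ell\cdot v)'=(\nabla^2\ln U)(v,v)-(3-\epsilon)\left[\ell\cdot v+G^{-1}(\ell,\ell)\right]\le C|v|^2-c|\ell|^2.$$
A fixed positive combination $\Theta$ of $\ell\cdot v$ and $E$ therefore satisfies
$$\Theta'\le-Q,\qquad|\Theta|\le C(Q+|y|^2). \tag{3.9}$$
Furthermore, (3.5) gives
$$\delta+|y|^2\le C\sqrt Q. \tag{3.10}$$
It follows that
$$c\,\delta^2|I|\le\int_IQ\,dN\le C. \tag{3.11}$$
This proves that $\mathcal N$ is finite for every $S<1$.

*(c) Motion near the inflection point.* Suppose in addition that $Q\le r^2$, with $r$ small. Then $y$ and $\delta$ are small by (3.10). We have two expressions for $w_i$:
$$w_i=\frac{V_ie^{2+y_i}}V=\ell_i+\frac{2S}f\,\sigma_i\Big(1+\frac{y_i}2\Big).$$
Take logarithms and subtract the $\sigma$-weighted mean. Using (3.10), we find
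$$y_i-\bar y=c_i+O(\sqrt Q),\qquad c_i=-2\ln\frac{V_i}{\sigma_i}+2\sum_k\sigma_k\ln\frac{V_k}{\sigma_k}. \tag{3.12}$$

Let $\gamma_i$ be the components of $G(T,\cdot)$ at $y=0$. By (2.3),
$$\sum_i\gamma_i=\frac P{2(1+S)}+\frac{3S^2}{2(1+S)^2}=\Gamma+O(\delta),\qquad\Gamma\equiv\frac{2P+3}8.$$
With $q=G(T,v)=\sum_i\gamma_iv_i+O(|y||v|)$, define
$$Z=-\sum_i\gamma_i(y_i-c_i)-q/3.$$
Equation (3.2) reads $q'=-3(q+h)+O(|v|^2)$. Together with (3.12), this gives
$$Z=-\Gamma\bar y+O(\sqrt Q),\qquad Z'=h+O(|y||v|+|v|^2). \tag{3.13}$$

Fix a small $\eta>0$, and put $W_\pm=Z\mp K\Theta$ and $h_0=\frac12(\delta+\frac14\|y\|^2)$. We choose $K$ large depending on $\eta$, and then $r$ small depending on both. By (3.5), $h/h_0=1+O(\sqrt r)$. Equations (3.9) and (3.13) then yield
$$|Z'-h_0|\le\eta h_0+C_\eta Q,\qquad|W_\pm+\Gamma\bar y|\le\eta\|y\|+C\sqrt Q. \tag{3.14}$$
Here $C$ and $C_\eta$ are independent of $K$, because the smallness of $r$ absorbs the term $K\Theta$.

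Since $|\bar y|\le\|y\|$, we have $W_+^2\le(1+C\eta)\Gamma^2\|y\|^2+C_\eta Q$. Also $W_+'\ge(1-\eta)h_0+(K-C_\eta)Q$. For large $K$ it follows that
$$W_+'\ge(1-C\eta)F(W_+),\qquad F(W)\equiv\frac12\Big(\delta+\frac{W^2}{4\Gamma^2}\Big). \tag{3.15}$$

If $V_i=\sigma_i$, then $c_i=0$, and (3.12) gives $\|y\|\le|\bar y|+C\sqrt Q$. Hence $\Gamma^2\|y\|^2\le(1+C\eta)W_-^2+C_\eta Q$. Since $W_-'\le(1+\eta)h_0-(K-C_\eta)Q$, we obtain the opposite inequality
$$W_-'\le(1+C\eta)F(W_-). \tag{3.16}$$

*(d) Upper bound.* We may take $I$ compact. Let $r_1\ll r$, and let $N_1$ and $N_2$ be the first and last points of $I$ with $Q\le r_1^2$. By (3.11), the part of $I$ outside $[N_1,N_2]$ has length at most $C/r_1^2$. The same bound holds for all of $I$ if there are no such points.

Equations (3.9) and (3.10) give $\int_{N_1}^{N_2}Q\,dN\le Cr_1$. Also $|Q'|\le C$. If the maximum $m$ of $Q$ on $[N_1,N_2]$ exceeds $2r_1^2$, then $Q\ge m/2$ on a subinterval of length $cm$, so $m^2\le Cr_1$. For small $r_1$ we therefore have $Q\le r^2$ throughout $[N_1,N_2]$. Integrating (3.15) gives
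$$|I|\le\frac C{r_1^2}+(1+C\eta)\int_{-\infty}^{\infty}\frac{dW}{F(W)}=\frac C{r_1^2}+(1+C\eta)\frac{4\pi\Gamma}{\sqrt\delta}. \tag{3.17}$$

*(e) Lower bound.* Take $V_i=\sigma_i$ and write $y=\bar yT+u$. Then
$$\ln V=2+\bar y+\tfrac12\|u\|^2+O(|u|^3),\qquad f(y)=f(\bar yT)+\tfrac S4\|u\|^2.$$
For small $\delta$ and for $y$ in a fixed small ball, this gives $\ln U(y)\ge\ln U(\bar yT)+\frac18\|u\|^2$. On the line $u=0$ we have $\ell_i=\sigma_ih$, with $0<h\le C(\delta+\bar y^2)$.

Fix a small $\theta>0$, let $\delta\le\theta^2$, and release the fields from rest at $y=\theta T$. Since $E$ is nonincreasing,
$$\ln U(\bar yT)+\tfrac18\|u\|^2+\epsilon/3\le\ln U(\theta T)$$
inside the ball. As long as $\bar y\ge-\theta$, this gives $\bar y\le\theta$ and $|u|^2+|v|^2\le C\theta^3$. The solution thus remains in the ball until $\bar y=-\theta$, and $Q\le C\theta^3\le r^2$ up to that time.

During this motion $b$, $b'$, and $\epsilon$ are small, so $\ddot a>0$ by (2.8). The stage is finite by (3.11), so $\bar y$ does reach $-\theta$. By (3.14), $W_-$ passes from below $-\Gamma\theta/2$ to above $\Gamma\theta/2$. Equation (3.16) gives
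$$|I|\ge(1-C\eta)\int_{-\Gamma\theta/2}^{\Gamma\theta/2}\frac{dW}{F(W)}=(1-C\eta)\frac{8\Gamma}{\sqrt\delta}\arctan\frac\theta{4\sqrt\delta}. \tag{3.18}$$

Multiply (3.17) and (3.18) by $\sqrt\delta$, let $\delta\to0$, and then let $\eta\to0$. Both bounds tend to $4\pi\Gamma=\pi(P+3/2)$, which proves Eq. (1.2).

### D. Case of mixed signs

If couplings of both signs occur, there is no threshold analogous to (1.1). Set $x_i=4$ for $s_i>0$ and $x_j=-z$ for $s_j<0$, where $z>0$ solves
$$z(4+z)\sum_{s_j<0}|s_j|=4.$$
Then $\Psi=4$, and (2.11) holds with the positive amplitudes $V_k=s_kx_ke^{-x_k}$. This vacuum is stable by (2.12), so it persists for nearby amplitudes. By Sec. III A, solutions that inflate forever and solutions that do not then both contain open sets of data.

### E. Summary

The table collects the results for flat expanding solutions with at least one nonzero coupling. By (3.4), every solution that inflates forever is asymptotically de Sitter.

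| Couplings | Solutions that inflate forever | Other solutions |
|---|---|---|
| All $\xi_i\ge0$ | All, with a unique vacuum | None |
| All $\xi_i\le0$, $S>1$ | Contain an open set when (3.8) holds | Contain an open set; kinetic domination |
| All $\xi_i\le0$, $S=1$ | Only if $V_i\propto s_i$ for the coupled fields | Contain an open set; kinetic domination |
| All $\xi_i\le0$, $S<1$ | None | All; kinetic domination |
| Both signs | Contain an open set for suitable amplitudes | Contain an open set |

When all couplings are strictly negative, the other solutions obey (3.6), and for $S<1$ the duration of inflation obeys (1.2).

## IV. CONCLUDING REMARKS AND DISCUSSIONS

We have determined, for any number of fields, which nonminimal couplings allow exponential potentials to sustain inflation forever. Any nonzero coupling removes the power-law attractor and leaves de Sitter expansion as the only possibility. Negative couplings cooperate through the condition $2\sum_ip_i|\xi_i|>1$, which takes the place of $\sum_ip_i>1$ in ordinary assisted inflation.

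The subcritical regime bears on the exit problem raised in Ref. [4]. For one field with any $p>0$ and $-1/2p<\xi<0$, the longest inflationary stage has
$$\mathcal N=\frac{\pi(p+3/2)}{\sqrt{1-2p|\xi|}}\,[1+o(1)]\qquad\text{as }2p|\xi|\to1.$$
An arbitrarily steep exponential can thus give arbitrarily many e-foldings and then decelerate permanently, with no additional field. The price is a tuning of the coupling. The upper bound shows that no choice of initial data can avoid this tuning.

The results concern homogeneous backgrounds, and only Sec. III B covers anisotropy, curvature, and matter. For mixed signs we have not found the detailed asymptotics of the solutions that fail to inflate forever. Equation (1.2) gives only the leading behavior near $S=1$. The perturbation spectrum and reheating in the subcritical regime remain to be studied.

## References

[1] F. Lucchin and S. Matarrese, Phys. Rev. D **32**, 1316 (1985).

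[2] A. R. Liddle, A. Mazumdar, and F. E. Schunck, Phys. Rev. D **58**, 061301 (1998).

[3] K. A. Malik and D. Wands, astro-ph/9812204; J. Hartong, A. Ploegh, T. Van Riet, and D. B. Westra, gr-qc/0602077.

[4] S. Tsujikawa, Phys. Rev. D **62**, 043512 (2000), hep-ph/0004088.

[5] R. Bieli, Class. Quantum Grav. **23**, 5983 (2006), gr-qc/0606113; astro-ph/0612382.

[6] R. M. Wald, Phys. Rev. D **28**, 2118 (1983); A. D. Rendall, Class. Quantum Grav. **21**, 2445 (2004).

[7] M. A. Skugoreva, A. V. Toporensky, and S. Yu. Vernov, arXiv:1404.6226.

[8] M. Kerachian, G. Acquaviva, and G. Lukes-Gerakopoulos, arXiv:1905.08512.

[9] S. C. Hyun *et al.*, arXiv:2203.09201; arXiv:2302.05866.

[10] D. Baumann, A. Dymarsky, I. R. Klebanov, L. McAllister, and P. J. Steinhardt, Phys. Rev. Lett. **99**, 141601 (2007); A. Linde and A. Westphal, JCAP **03** (2008) 005.

[11] D. I. Kaiser, Phys. Rev. D **81**, 084044 (2010).

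[12] G. Shiu, F. Tonioni, and H. V. Tran, arXiv:2303.03418.
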